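# When Does Algorithmic Monoculture Hurt? An Exact Comparison for Finite Matching Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do firms hire better when they evaluate candidates separately or when they share one score? We prove a coupling theorem that compares the two regimes in finite stable matching markets with arbitrary values, capacities and candidate preferences. One inequality on the noise distribution is necessary and sufficient for independent evaluation to win in every market. The reverse inequality characterizes when monoculture wins in every market. For Gaussian noise, monoculture is the worst of all correlation structures. We also answer Kleinberg and Raghavan's open question on the Gaussian monoculture paradox, and prove a tight factor 2 for the loss at a monoculture equilibrium in two-sided markets.

## 1. Previous results

**Kleinberg and Raghavan [1]** found a paradox for two firms hiring in random order. A shared, more accurate algorithm can be a dominant strategy and still lower welfare. They proved this for Mallows rankings, and for Gaussian or Laplace noise with three candidates. They noted that Gumbel noise is neutral in their model, and found numerically that Laplace noise can favor monoculture. They left Gaussian noise with more than three candidates open.

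**Peng and Garg [2, 3]** studied stable matchings with a continuum of candidates, as the number of firms tends to infinity. Independent light-tailed noise then washes out, while long-tailed noise makes hiring random. They asked for a characterization covering intermediate noise such as exponential and Gumbel.

**Kleinberg, Sinanaj and Tardos [4]** proved a tight price of anarchy of 2 for random serial dictatorship, when rankings are stochastically consistent and any two are identical or independent. Their lower bound compares two shared algorithms. They asked about the loss in Peng and Garg's two-sided model.

These results leave open whether monoculture helps or hurts in a general finite market, even for Gaussian noise. Theorems 1–3 address this question. Theorem 4 answers the question of [1], and Theorem 5 addresses that of [4].

## 2. Model and new results

A **market** has $m$ candidates with values $x_c\in\mathbb R$, and $n$ firms with integer capacities $q_j\ge1$, where $N=\sum_jq_j<m$. Each candidate strictly ranks all firms and prefers any firm to unemployment. These rankings are arbitrary and may depend on the values.

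A **scoring system** $G$ gives a candidate of value $x$ a random vector $S=(S_1,\dots,S_n)$ with continuous marginals. Write

$$G_x(p)=\Pr_x[S_j\le p_j\text{ for all }j].$$

Different candidates have independent score vectors. The coordinates of one vector may be arbitrarily dependent. Firm $j$ finds everyone acceptable and ranks candidates by $S_j$. The outcome is a stable matching.

We use three standard facts [5].

- Deferred acceptance produces the proposing side's optimal stable matching, whatever the order of proposals.
- All stable matchings match the same candidates, even with incomplete preference lists.
- The candidate-optimal stable mechanism is strategy-proof for candidates.

The hired set $H$ is therefore well defined, and $|H|=N$. **Welfare** is $\mathbb E\,x(H)$, where $x(H)=\sum_{c\in H}x_c$. If all candidates share one uniformly random ranking of unit-capacity firms, we recover the mechanism of [1, 4].

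In a **monoculture**, all coordinates of $S$ are equal, so $H$ consists of the $N$ highest scorers.

Say that $G$ **dominates** $G'$ in a market if their hired sets can be coupled so that, almost surely,

$$x_c\ge x_d\qquad\text{for all }c\in H\setminus H',\ d\in H'\setminus H.$$

Under this coupling, the $k$-th best hire under $G$ is at least as good as the $k$-th best under $G'$, for every $k$. In particular, welfare is at least as high.

**Theorem 1 (comparison).** Suppose that for all $x<y$ and all real vectors $p,p'$,

$$G_x(p)<G'_x(p')\quad\Longrightarrow\quad G_y(p)\le G'_y(p').\tag{C}$$

Then $G$ dominates $G'$ in every market.

Conversely, suppose one system has everywhere positive densities on $\mathbb R^n$, and the other is a monoculture whose score has everywhere positive densities on $\mathbb R$. If (C) fails, then $G'$ has strictly higher welfare in some market.

Condition (C) is a multivariate form of Lehmann's accuracy order [6]. It involves neither preferences nor capacities.

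Now let $F$ be a noise distribution whose density $f$ is positive and continuous on an open interval and zero elsewhere. **Polyculture** uses $S_j=x+\varepsilon_j$ with independent $\varepsilon_j\sim F$. The corresponding monoculture uses one shared $\varepsilon\sim F$. Define

$$\rho(u)=\frac{f(F^{-1}(u))}{u},\qquad 0<u<1.$$

**Theorem 2 (characterization).**

(a) Polyculture has at least the welfare of monoculture in every market if and only if

$$\rho(uv)\le\rho(u)+\rho(v)\qquad\text{for all }u,v\in(0,1).\tag{L}$$

(b) Monoculture has at least the welfare of polyculture in every market if and only if the reverse inequality holds for all $u,v$.

(c) In both cases, the better system dominates the other in every market.

(d) The two hired sets have the same law in every market if and only if $F$ is Gumbel.

| Noise | $\rho(u)$ | Which system dominates |
|---|---|---|
| Gaussian | $\varphi(\Phi^{-1}(u))/u$ | polyculture |
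| Logistic | $1-u$ | polyculture |
| Gumbel | $-\log u$ | exact tie |
| Exponential | $1/u-1$ | monoculture |
| Pareto($\alpha$) | $\alpha(1/u-1)(1-u)^{1/\alpha}$ | monoculture |
| Laplace | $\min(1,1/u-1)$ | each has higher welfare in some market |
| Uniform | $1/u$ | each has higher welfare in some market |

Here $\varphi$ and $\Phi$ are the standard normal density and distribution function. The last row shows that light tails, which decide the limit in [3], do not decide finite markets.

**Theorem 3 (all Gaussian correlations).** Let $S_j=x+Z_j$, where $Z$ is any centered Gaussian vector with $0<\operatorname{Var}Z_j\le\sigma^2$. In every market, this system dominates the monoculture with noise $\mathcal N(0,\sigma^2)$.

Next, firms choose their evaluators. A Gaussian ranking of **accuracy** $\theta$ sorts candidates by $x_c+\varepsilon_c/\theta$, with independent standard normal $\varepsilon_c$. In the game of [1], two firms hire one candidate each, in random order. Each chooses between a private human ranking of accuracy $\theta_H$ and a shared algorithmic ranking of accuracy $\theta_A$.

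**Theorem 4 (the Gaussian paradox).** Take any $m\ge3$ and any distribution, with finite means, over vectors of distinct values. Gaussian rankings satisfy both conditions of [1], stated as (i) and (ii) in Section 5. For every $\theta_H>0$ there is $\theta_A>\theta_H$ at which the algorithm is strictly dominant, yet welfare is strictly higher when both firms use humans.

For the last theorem, let $T$ be a finite set of technologies. Each candidate has a value $x\ge0$ of finite mean and a score vector $S=(S_t)_{t\in T}$. The pairs $(x,S)$ are i.i.d. across candidates. Candidate preferences are arbitrary but independent of these pairs. We assume:

**(A)** $\mathbb E[x\mid S]$ is nondecreasing in $S$, and $S$ has an affiliated density $g$, meaning $g(s\vee s')g(s\wedge s')\ge g(s)g(s')$.

This covers $S_t=x+\varepsilon_t$ with independent log-concave noises [12], and it allows dependent errors. Firm $i$ chooses a technology $s_i\in T_i\subseteq T$. Deferred acceptance is then run, with either side proposing. Let $u_i(s)$ be the expected total value hired by $i$, and let $W(s)=\sum_iu_i(s)$.

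**Theorem 5 (the price of monoculture).** Assume (A).

(a) If it is a Nash equilibrium for all firms to use one technology, then its welfare is at least $\frac12\max_sW(s)$.

(b) The factor 2 is tight, even for random serial dictatorship with Gaussian noise, one more accurate algorithm, and the all-human profile as the benchmark.

(c) With unit capacities and firms proposing, every coarse correlated equilibrium has welfare at least $\frac13\max_sW(s)$.

## 3. Proof of the comparison theorem

A candidate is hired when she clears some firm's cutoff. In a finite market the cutoffs are random and depend on her own scores. The next lemma handles this by replacing her score vector with a single uniform variable. It adapts the total-hazard construction from epidemics and reliability theory [7, 8].

**Lemma 6.** Fix a market and a scoring system. Let $U_1,\dots,U_m$ be independent and uniform on $(0,1)$. Using these and additional randomness, one can construct a set $H$ with the law of the hired set, and a random vector $P\in\mathbb R^n$, such that almost surely

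$$H=\{c:U_c\ge G_{x_c}(P)\}.$$

**Proof.** Run firm-proposing deferred acceptance one offer at a time. Let $p_j$ be the score of firm $j$'s latest offer, initially $+\infty$. Let $R$ be the set of candidates who have received no offer. A candidate who leaves $R$ holds an offer forever, so $R$ is never empty and its final complement is $H$.

Reveal a candidate's whole score vector when she leaves $R$. Given the history, the vectors of candidates in $R$ are independent, each conditioned only on $S\le p$.

A step can be described as follows. Take the lowest-index firm $j$ with a vacancy. Let $b$ be its highest score among candidates outside $R$ whom it has not yet approached, or $-\infty$ if there are none. Given the history, its scores $Z_c$ for $c\in R$ are independent, with continuous distribution functions

$$\Pr[Z_c\le z]=\frac{G_{x_c}(p_{-j},z)}{G_{x_c}(p)},\qquad z\le p_j.\tag{1}$$

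Lower $p_j$ to $\max(b,\max_{c\in R}Z_c)$, and make an offer to the almost surely unique candidate attaining it. If she is in $R$, remove her and draw her other scores from their conditional law. About each candidate remaining in $R$, the step reveals only that $Z_c$ is below the new $p_j$.

Now simulate these steps, using in each one

$$Z_c=\inf\{z:G_{x_c}(p_{-j},z)\ge U_c\}.$$

We claim that, given the history, the variables $U_c$ for $c\in R$ are independent and uniform on $(0,G_{x_c}(p))$. This holds initially. Suppose it holds before a step. Since

$$Z_c\le z\iff U_c\le G_{x_c}(p_{-j},z),$$

the $Z_c$ are independent with the laws (1), so the step has the correct distribution. For a candidate who remains in $R$, the step reveals only that $U_c\le G_{x_c}(p)$ at the new $p$. This proves the claim by induction.

The process stops after at most $mn$ steps. Its final cutoff vector $P$ is finite, since every firm makes an offer. Candidates still in $R$ have $U_c<G_{x_c}(P)$ almost surely. A candidate who left $R$ at cutoffs $p\ge P$ has $U_c=G_{x_c}(p)\ge G_{x_c}(P)$, by continuity. ∎

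**Proof of Theorem 1, sufficiency.** Apply Lemma 6 to $G$ and $G'$ with the same variables $U_c$. If $c\in H\setminus H'$ and $d\in H'\setminus H$, then

$$G_{x_c}(P)\le U_c<G'_{x_c}(P'),\qquad G'_{x_d}(P')\le U_d<G_{x_d}(P).$$

If $x_c<x_d$, this contradicts (C). ∎

For necessity, we build markets with prescribed cutoffs. Let $F_x$ denote the score distribution function of a monoculture.

**Lemma 7.** Suppose $G_x(p)=F_x(a)$, where $G_x$ has positive density near $p$ and $F_x$ has positive density near $a$. Let $y>x$. If $G_y(p)>F_y(a)$, the monoculture has strictly higher welfare than $G$ in some market. If $G_y(p)<F_y(a)$, it has strictly lower welfare in some market.

**Proof.** Take one candidate of value $y$ and $m-1$ of value $x$. Everyone ranks the firms in the order $1,\dots,n$, so firms choose in that order. Put $q_j=\lfloor\alpha_jm\rfloor$, where

$$\alpha_j=\Pr_x[S_l\le p_l\text{ for all }l<j,\ S_j>p_j]>0.$$

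This probability is strictly decreasing in its last threshold near $p_j$. By the Glivenko–Cantelli theorem for boxes and induction on $j$, the lowest score hired by firm $j$ converges almost surely to $p_j$ as $m\to\infty$.

Since $\sum_j\alpha_j=1-F_x(a)$, the monoculture cutoff converges to $a$. The special candidate is therefore unhired with limiting probabilities $G_y(p)$ and $F_y(a)$ in the two systems. Welfare equals $Nx+(y-x)\Pr[\text{she is hired}]$, so any large $m$ works. ∎

**Proof of Theorem 1, necessity.** If $G'$ is the monoculture, failure of (C) gives $G_x(p)<F_x(a)$ and $G_y(p)>F_y(a)$. Lower $a$ until $G_x(p)=F_x(a)$. The second inequality persists, and Lemma 7 applies. If $G$ is the monoculture, raise $a$ instead. ∎

## 4. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** *Sufficiency and (c).* Fix $p$ and $a$, and put $\gamma(x)=\prod_jF(p_j-x)$. On the interval where $0<\gamma<1$, define

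$$\zeta(x)=x+F^{-1}(\gamma(x)).$$

On this interval, $\gamma(x)-F(a-x)$ has the sign of $\zeta(x)-a$. The function $\zeta$ is continuous. With $u_j=F(p_j-x)$, except at finitely many points,

$$\zeta'(x)=1-\frac{\sum_{j:u_j<1}\rho(u_j)}{\rho\big(\prod_ju_j\big)}.$$

So $\zeta$ is nonincreasing under (L), and nondecreasing under its reverse.

Assume (L). A violation of (C) gives $x<y$ with $\gamma(x)<F(a-x)$ and $\gamma(y)>F(a-y)$. Then $0<\gamma(y)\le\gamma(x)<1$ and $\zeta(x)<a<\zeta(y)$, a contradiction. By Theorem 1, polyculture dominates.

Assume the reverse of (L). A violation of (C) in the other direction gives $x<y$ with

$$\gamma(y)<F(a-y)\le F(a-x)<\gamma(x).$$

By continuity, there are $x'<y'$ in $[x,y]$ with $F(a-x)<\gamma(x')<1$ and $0<\gamma(y')<F(a-y)$. Then $\zeta(x')>a>\zeta(y')$, a contradiction. So monoculture dominates.

*Necessity.* Take two firms, $p=(F^{-1}(u),F^{-1}(v))$ and $a=F^{-1}(uv)$. The function $\gamma(y)-F(a-y)$ vanishes at $y=0$, where its derivative is

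$$uv\,[\rho(uv)-\rho(u)-\rho(v)].$$

Apply Lemma 7 with $x=0$ and small $y>0$. A positive bracket gives a market where monoculture is strictly better. A negative bracket gives one where it is strictly worse.

*Part (d).* By (a) and (b), equality in all markets forces $\rho(uv)=\rho(u)+\rho(v)$. By continuity, $\rho(u)=-\beta\log u$ for some $\beta>0$. Integrating $(F^{-1})'(u)=1/(u\rho(u))$ gives $F(s)=\exp(-e^{-\beta(s-\mu)})$.

Conversely, for this $F$, both systems have $G_x(P)=\exp(-\tau e^{\beta x})$, with $\tau$ depending on $P$ but not on $x$. In Lemma 6, both therefore hire the $N$ candidates with the smallest values of $-e^{-\beta x_c}\log U_c$. ∎

The sufficiency proof also covers firms divided among several independent vendors. The product then has one factor per vendor, evaluated at the lowest cutoff among its clients.

**Proof of Theorem 3.** The Gaussian isoperimetric inequality [10] says that if a set has standard Gaussian measure $\Phi(t)$, then its Euclidean $r$-neighborhood has measure at least $\Phi(t+r)$.

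Write $Z_j=\langle b_j,\xi\rangle$, with $\xi$ standard Gaussian and $\|b_j\|\le\sigma$. Then $G_x(p)$ is the measure of

$$K_x=\{\xi:x+\langle b_j,\xi\rangle\le p_j\text{ for all }j\}.$$

For $x<y$, the set $K_x$ contains the $(y-x)/\sigma$-neighborhood of $K_y$. Hence

$$G_y(p)>\Phi\Big(\frac{a-y}{\sigma}\Big)\quad\Longrightarrow\quad G_x(p)>\Phi\Big(\frac{a-x}{\sigma}\Big).$$

This gives (C). ∎

**Verification of the table.** The Gaussian row follows from Theorem 3. The logistic and exponential rows reduce to $(1-u)(1-v)\ge0$. The Pareto row follows from the exponential row and $1-uv\ge\max(1-u,1-v)$. For Laplace and uniform noise, $u=v=\frac14$ and $u=v=\frac34$ give opposite strict inequalities.

Inequalities of the form (L) also arise in the isoperimetry of product measures; see Bobkov [9].

## 5. Proof of Theorem 4

Let $\pi,\sigma$ be independent Gaussian rankings. The two conditions of [1] are:

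(i) *Preference for the first position.* If $\pi$ and $\sigma$ have equal accuracy, then $\mathbb E[(x_{\pi_1}-x_{\pi_2})\mathbf 1\{\pi_1\ne\sigma_1\}]>0$.

(ii) *Preference for weaker competition.* The expected value of $\pi$'s top candidate other than $\sigma_1$ is strictly smaller when $\sigma$ is more accurate than $\pi$ than when they are equally accurate.

It suffices to prove both for fixed values $x_1>\dots>x_m$. Rescale so that $\pi$ has accuracy 1.

Put $h=\varphi/\Phi$. This function is strictly log-concave, because for standard normal $\xi$,

$$(\log h)''(s)=-\big(1-sh(s)-h(s)^2\big)=-\operatorname{Var}(\xi\mid\xi\le s)<0.$$

For a set $R$ of candidates, let $M_R$ be its highest score. The density that $j$ attains this maximum at $s$ is $h(s-x_j)\prod_{l\in R}\Phi(s-x_l)$. So the winner's expected value given $M_R=s$ is

$$\nu_R(s)=\frac{\sum_{j\in R}x_jh(s-x_j)}{\sum_{j\in R}h(s-x_j)}.$$

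When $x_j>x_l$, the ratio $h(s-x_j)/h(s-x_l)$ is strictly increasing. Hence $\nu_R$ is strictly increasing if $|R|\ge2$. We omit the subscript for the full set, and write $-i$ for the set without $i$.

Let $r_i(\theta)$ be the probability that $i$ is ranked first at accuracy $\theta$. Let $b_i=\mathbb E\,\nu_{-i}(M_{-i})$ be the expected value of $\pi$'s top candidate other than $i$.

**Proof of (i).** Given that $\pi_1=i$ with score $s$, the other scores are conditioned only on $M_{-i}<s$. The expected value of $\pi_2$ is then

$$\mathbb E[\nu_{-i}(M_{-i})\mid M_{-i}<s]<b_i.$$

Thus $\sum_ir_i(1)b_i-\mathbb E\,x_{\pi_2}>0$. This difference is exactly the expectation in (i).

**Proof of (ii).** Fix $\theta>1$, and set

$$\Delta_i=r_i(\theta)-r_i(1),\qquad D_i=\mathbb E[(x_{\pi_1}-x_{\pi_2})\mathbf 1\{\pi_1=i\}].$$

Since $b_i=\mathbb E\,x_{\pi_1}-D_i$, we must show $\sum_i\Delta_iD_i>0$. The $D_i$ need not be monotone, but the following suffices.

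*Claim. If $\Delta_i>0$ and $k>i$, then $D_i>D_k$.*

Let $\chi=(1-\Phi)/\Phi$ and $\Pi(s)=\prod_l\Phi(s-x_l)$. For $j\ne i$,

$$\Pr[\pi_1=i,\pi_2=j]=\int\chi(s-x_i)h(s-x_j)\Pi(s)\,ds.$$

The density of $M$ is $\Pi(s)\sum_jh(s-x_j)$. Multiplying by $x_i-x_j$ and summing gives

$$D_i=\mathbb E[\chi(M-x_i)(x_i-\nu(M))].\tag{2}$$

Differentiating $r_i(\theta)=\int\varphi(e)\prod_{j\ne i}\Phi(e+\theta(x_i-x_j))\,de$ gives

$$r_i'(1)=\mathbb E[h(M-x_i)(x_i-\nu(M))].\tag{3}$$

These integrals converge absolutely, because $h$ grows linearly at $-\infty$ and has Gaussian decay at $+\infty$.

Prékopa's theorem [11] says that marginals of log-concave functions are log-concave. Now $r_i(\theta)$ is the integral of $\prod_l\varphi(z_l-\theta x_l)$ over the convex cone where $z_i$ is largest. So $r_i$ is log-concave in $\theta$, and $\Delta_i>0$ implies that (3) is positive.

Since $\chi'=-h/\Phi$, the function

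$$\omega(s)=\frac{\chi(s-x_i)-\chi(s-x_k)}{h(s-x_i)}=\int_{x_k}^{x_i}\frac{h(s-y)}{h(s-x_i)}\,\frac{dy}{\Phi(s-y)}$$

is positive and decreasing. By (2),

$$D_i-D_k=\mathbb E[\omega(M)h(M-x_i)(x_i-\nu(M))]+(x_i-x_k)\,\mathbb E\,\chi(M-x_k).$$

The second term is positive. The first is nonnegative if $x_i\ge\nu$ everywhere. Otherwise, since (3) is positive, the decreasing function $x_i-\nu$ has a zero $s_0$. Then

$$\omega(s)(x_i-\nu(s))\ge\omega(s_0)(x_i-\nu(s))\qquad\text{for all }s,$$

so the first term is at least $\omega(s_0)r_i'(1)>0$. The claim follows.

For fixed noise, the value of the maximizer of $\theta x_c+\varepsilon_c$ is nondecreasing in $\theta$. So all partial sums $\Delta_1+\dots+\Delta_k$ are nonnegative. Also $\Delta_1>0$ and $\sum_i\Delta_i=0$. We can therefore match all negative mass of $\Delta$ to positive mass at earlier indices:

$$\sum_i\Delta_iD_i=\sum_{i<k:\ \Delta_i>0}t_{ik}(D_i-D_k),$$

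where the $t_{ik}\ge0$ are not all zero. By the claim, the sum is positive.

**The paradox.** We follow the continuity argument of [1]. Let $W_A(\theta_A)$ and $W_H$ be the welfare when both firms use the algorithm and when both use humans. By (i), $W_A(\theta_H)<W_H$. As $\theta_A\to\infty$, $W_A$ tends to the expected sum of the two best values, which exceeds $W_H$. Let $\theta^*$ be the first accuracy above $\theta_H$ with $W_A=W_H$.

By (ii), at $\theta^*$ a firm using a human against the algorithm earns less than $W_H/2=W_A/2$. So for $\theta_A$ slightly below $\theta^*$, the algorithm is a strict best response to itself, while $W_A<W_H$. It is also a strict best response to a human, because higher accuracy strictly improves the expected top choice from any fixed pool of at least two candidates. ∎

## 6. Proof of Theorem 5

As in [4], we split the optimal hires into those already hired at equilibrium and those charged to deviations. The swapping argument of [4] uses a fixed hiring order and independent technologies. We replace it with a winner's-curse inequality.

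For the upper bounds, condition on candidate preferences. Fix a profile $s^*$, and let $O_i$ be firm $i$'s hires in its candidate-optimal stable matching. Whichever side proposes, $W(s^*)=\sum_i\mathbb E\,x(O_i)$.

A *box* is a product of intervals, with single points allowed. We use two facts about affiliated vectors [12].

- Conditional on a box, any two nondecreasing functions have nonnegative covariance.
- The conditional mean of a nondecreasing function is nondecreasing in the endpoints of the box.

Call information $\mathcal F$ about the scores **box information** if, given $\mathcal F$, the candidates' score vectors are independent and each follows the prior conditioned on a box. Reading score lists from the top, in any adaptive order, yields box information. Each score is then either known, or known only to be below the last score read on its list. Write $w_c=\mathbb E[x_c\mid\mathcal F]$.

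**Lemma 8.** Let $t=s_i^*$, and let $\mathcal F$ be box information that includes all $t$-scores. Let $Y,Q$ be $\mathcal F$-measurable sets with $|Y|=q_i$. Suppose $w_d\ge w_c$ for all $d\in Y$ and $c\in Q\setminus Y$. Then

$$\mathbb E\,x(O_i\cap Q)\le\mathbb E\,x(Y).$$

**Proof.** Fix the scores of all candidates except $c$. Under $s^*$, call firm $j$ *attainable* if $c$ is matched when she lists only $j$. This depends only on her score at $j$. It is monotone in that score, since a stable matching that assigns her to $j$ remains stable when the score rises.

Her actual firm, if she has one, is attainable, because the matching stays stable when she deletes the other firms. By strategy-proofness, she prefers no attainable firm to her actual outcome. So $c\in O_i$ exactly when $i$ is attainable and no firm she prefers is attainable.

With her $t$-score fixed, $\mathbf 1\{c\in O_i\}$ is thus nonincreasing in her other scores. By (A) and the covariance inequality,

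$$\mathbb E[x_c\mathbf 1\{c\in O_i\}\mid\mathcal F]\le w_c\Pr[c\in O_i\mid\mathcal F].$$

Summing over $c\in Q$ gives $\mathbb E\,x(O_i\cap Q)\le\mathbb E\,w(O_i\cap Q)$. Since $|O_i|=|Y|$ and $w\ge0$, the hypothesis gives $w(O_i\cap Q)\le w(Y)$. Finally, $\mathbb E\,w(Y)=\mathbb E\,x(Y)$. ∎

### Part (a)

Let $s$ be the profile in which everyone uses technology $A$. Its hired set $H$ consists of the top $N$ candidates under $A$. Let $Q$ be the complement. Let $Y$ be firm $i$'s hires after it deviates to $t=s_i^*$.

After the deviation, every other firm still hires only from $H$. Otherwise stability would force all of $H$ to be hired as well, giving $N+1$ hires.

Let $\mathcal F$ reveal all $t$-scores, and the identities and $A$-scores of the members of $H$. The other firms fill their positions from $H$, so their rankings within $Q$ do not affect the stable matchings. Hence $Y$ is $\mathcal F$-measurable.

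Any $c\in Q\setminus Y$ is unmatched after the deviation. By stability, each $d\in Y$ has a higher $t$-score than $c$. The interval known to contain $d$'s $A$-score is also at least as high as the one for $c$. So $w_d\ge w_c$, and Lemma 8 gives

$$W(s^*)\le\mathbb E\,x(H)+\sum_i\mathbb E\,x(O_i\cap Q)\le W(s)+\sum_iu_i(s_i^*,s_{-i}).$$

At equilibrium, the last sum is at most $W(s)$. ∎

### Part (b)

Fix an integer $K\ge3$ and let $n\to\infty$. Put

$$m=K^2n,\qquad z=\sqrt{2\log m},\qquad b=\frac{\log K}{z}.$$

A candidate is a *star*, of value 1, with probability $1/m$. She is *good*, of value $b$, with probability $(K-2)/(bm)$. Otherwise her value is 0. The expected total values of stars and of good candidates are $1$ and $K-2$. Humans have accuracy 1, and the algorithm has accuracy $z^{3/4}$.

The number of nonzero candidates has mean $O(z)$. It exceeds $\log^2m$ with probability smaller than any power of $1/m$, so that event contributes $o(1)$ below.

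*One human choice.* Consider a remaining pool with $r-1$ zero-valued candidates. A candidate of value $y\in\{b,1\}$ beats them all with probability

$$\int\varphi(s-y)\Phi(s)^{r-1}\,ds=\frac1r\,\mathbb E\,e^{yM-y^2/2},$$

where $M$ is the maximum of $r$ standard normals. Here $m-n-\log^2m\le r\le m$, so $\mathbb EM\sim z$. By Jensen's inequality and Gaussian concentration, the expectation lies between $e^{y\mathbb EM-y^2/2}$ and $e^{y\mathbb EM}$.

Given that she beats them, her score stochastically dominates $M$. Another nonzero candidate then beats her with probability at most $e^{O(z)}\log^2m/m=o(1)$. So a given available good candidate is chosen with probability $(K+o(1))/r$, and a given available star with probability $e^{(1+o(1))z}/m$.

Applying these bounds in each of the $n$ rounds gives

$$W_{\rm human}\ge1+(K-2)(1-e^{-1/K})-o(1).$$

*The algorithm.* A star's expected rank is at most

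$$2+m\,\Phi\big(-z^{3/4}(1-b)/\sqrt2\big)=o(me^{-2z}),\tag{4}$$

so she is hired with probability $1-o(1)$. A good candidate's score is shifted by $bz^{3/4}=o(1)$ standard deviations, so she is hired with probability at most $K^{-2}+o(1)$. Hence

$$1-o(1)\le W_{\rm alg}\le1+1/K+o(1).$$

*A deviation.* Suppose one firm switches to a human. Its turn is uniformly random, so a given star is available to it with probability at most her expected rank divided by $n$. By (4), stars contribute $o(1/n)$ to its utility. Thus $n$ times its utility is at most

$$(K-2)\frac{Kn}{m-n}+o(1)=\frac{K(K-2)}{K^2-1}+o(1).$$

The constant is below 1, whereas not deviating yields $W_{\rm alg}/n$. So monoculture is a strict Nash equilibrium for large $n$. Letting $n\to\infty$ and then $K\to\infty$ gives $W_{\rm human}/W_{\rm alg}\to2$. ∎

### Part (c)

Fix any profile $s$. Let $R$ be its unhired set, and let $\ell_k$ be firm $k$'s top candidate in $R$.

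First consider firm $i$'s deviation to $t=s_i^*$. Let $Y$ consist of its hire, and let $Q_i$ be the set of candidates who receive no offer from any other firm. Reveal all $t$-scores, and the recipient and score of every offer. This is box information.

A candidate in $Q_i\setminus Y$ is unmatched, so her $t$-score is below that of $i$'s hire. On every other list, her score lies in the lowest interval. Lemma 8 therefore gives

$$\mathbb E\,x(O_i\cap Q_i)\le u_i(s_i^*,s_{-i}).\tag{5}$$

The same comparison of boxes in the run for $s$, with all $s_k$-scores revealed, gives

$$\mathbb E\,x_{\ell_k}\le u_k(s).\tag{6}$$

Next we show that $R\setminus Q_i\subseteq\{\ell_1,\dots,\ell_n\}$. The set of offers made does not depend on their order. So first run deferred acceptance without $i$, leaving an unhired set $R'\supseteq R$. Then add $i$, using $t$. There is exactly one vacancy, so the process ends at the first offer to a member of $R'$. If $c\in R$ receives that offer from $k\ne i$, then $c$ is $k$'s top candidate in $R'$. Hence $c=\ell_k$.

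Every member of $O_i$ is therefore hired under $s$, or is some $\ell_k$, or lies in $Q_i$. The sets $O_i$ are disjoint, so (5) and (6) give

$$W(s^*)\le2W(s)+\sum_iu_i(s_i^*,s_{-i}).$$

This is a smoothness inequality in the sense of [13]. Averaging over a coarse correlated equilibrium gives $W(s^*)\le3\,\mathbb E\,W(s)$. ∎

## 7. Scope

All results assume common values and complete preference lists. Theorems 1–3 require scores that are independent across candidates, so they do not directly cover Mallows rankings.

The hypotheses of Theorem 5 and of [4] are not nested. We allow two-sided preferences, capacities and dependent errors, while [4] allows arbitrary value vectors and purely ordinal models. We do not know whether the constant 3 in Theorem 5(c) is tight.
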